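\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\RR{\mathfrak R}
\def\Gal{\mathrm{Gal}}\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Fil{\mathrm{Fil}}
\def\EE{\mathcal E}\def\one{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{Isogenous hyperelliptic jacobians and binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f$ and $h$ be separable polynomials of odd prime degree $n$ over a field of characteristic $0$, with $f$ irreducible and $h$ reducible. Zarhin showed that if the jacobians of $y^2=f(x)$ and $y^2=h(x)$ are geometrically isogenous, then they have complex multiplication by the $n$th cyclotomic field. We prove that they are then isogenous to the jacobian of $y^2=x^n-1$. For every prime $n\ge 11$ we prove that in fact $f(x)=c((x-b)^n-a)$. All irreducible polynomials of this shape occur. The last theorem is false for $n=3,5$ and remains open only for $n=7$.
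\end{abstract}
\maketitle

\section{Definitions, notations, statements}

Throughout, $n=2g+1$ is an odd prime and $K$ is a field of characteristic $0$ with algebraic closure $\bar K$. A separable polynomial $f\in K[x]$ has a set of roots $\RR_f\subset \bar K$ and defines a smooth projective curve $C_f:y^2=f(x)$ with jacobian $J(C_f)$. Homomorphisms of abelian varieties are taken over $\bar K$ unless a field is named. The field of definition of the $d$-torsion of an abelian variety $Y$ is $K(Y[d])$.

Let $J_0$ be the jacobian of
$$C_0:\ y^2=1+4x^n,$$
which is a form of $y^2=x^n-1$. It is simple, and $\End(J_0)=\Z[\zeta_n]$ \cite[\S\S 8.4, 15.4]{Shimura}. We call $f$ a {\sl shifted binomial} if $f(x)=c((x-b)^n-a)$ with $a,c\in K^*$ and $b\in K$. In that case $C_f\cong C_0$ over $\bar K$.

Suppose that $f$ is irreducible and $h$ is reducible, both of degree $n$, and that $J(C_f)$ and $J(C_h)$ are isogenous. Zarhin \cite{Z1} proved that both jacobians have complex multiplication by $\Q(\zeta_n)$ if $2$ is a primitive root modulo $n$. In \cite{Z2} he removed the condition on $2$, and allowed in place of $J(C_h)$ any $g$-dimensional $Y$ with $[K(Y[2]):K]$ prime to $n$. These theorems hold in all characteristics other than $2$. For $n>5$ they leave the CM type undetermined, and each type accounts for infinitely many abelian varieties. In characteristic $0$ we determine the type and, for $n\ge11$, the polynomial $f$ itself.

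\begin{thm}\label{main}
Let $n\ge 11$ be a prime and $f\in K[x]$ an irreducible polynomial of degree $n$. The following are equivalent.
\begin{itemize}
\item[(i)] $J(C_f)$ is isogenous to $J(C_h)$ for some reducible separable $h\in K[x]$ of degree $n$.
\item[(ii)] $f$ is a shifted binomial.
\end{itemize}
\end{thm}

The second jacobian may be replaced by an abelian variety of any dimension, and the isogeny by a nonzero homomorphism.

\begin{thm}\label{general}
Let $n$ be any odd prime, $Y$ an abelian variety over $K$, and $f\in K[x]$ a polynomial of degree $n$ that is irreducible over $K(Y[2])$. Suppose that $\Hom(J(C_f),Y)\ne0$.
\begin{itemize}
\item[(i)] There is an isogeny $J(C_f)\to J_0$ of odd degree.
\item[(ii)] If $n\ge11$ then $f$ is a shifted binomial.
\end{itemize}
\end{thm}

Part (ii) rests on a rigidity property of $C_0$.

\begin{thm}\label{rigid}
Let $n\ge 11$ be a prime and $C$ a hyperelliptic curve over $\bar K$. If there is an isogeny $J(C)\to J_0$ of odd degree, then $C\cong C_0$.
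\end{thm}

\begin{cor}\label{split}
Let $f\in K[x]$ be irreducible of prime degree $n\ge11$ and not a shifted binomial. Let $h\in K[x]$ be separable of any degree $\ge3$. If $\Hom(J(C_f),J(C_h))\ne0$ then $K(\RR_f)\subset K(\RR_h)$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{split} and Theorem \ref{main} (modulo Theorem \ref{general})]
Over the Galois extension $K(\RR_h)$, which contains $K(J(C_h)[2])$, an irreducible polynomial of prime degree either stays irreducible or splits. This gives the corollary. If $h$ is reducible of degree $n$ then $n\nmid[K(\RR_h):K]$, so (i) implies (ii) in Theorem \ref{main}. For the converse take $h=x^n-1$.
\end{proof}

\begin{ex}
Theorems \ref{main} and \ref{rigid} fail for $n=3,5$. Since $\zeta_n$ is not a scalar on $J_0[7]$, some Lagrangian subgroup is not $\zeta_n$-stable. The quotient $X$ is simple and principally polarized of dimension $\le2$, so $X=J(C)$. As $\zeta_n\notin\End(X)$, we have $C\not\cong C_0$. The first paragraph of Section \ref{four} gives a model $C_f$ of $C$ with $f$ irreducible.
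\end{ex}

\begin{rem}
We do not know whether Theorems \ref{main} and \ref{rigid} hold for $n=7$. Some condition on the characteristic is needed: over $\F_n$ the irreducible polynomial $x^n-x-1$ and the reducible polynomial $x^n-x$ define geometrically isomorphic curves.
\end{rem}

Section \ref{two} refines the twisting argument of \cite{Z1,Z2}. Related results on endomorphism rings that are maximal at $2$ are due to Goodman \cite{Goodman}. Section \ref{proofs} proves Theorem \ref{general}, assuming Theorem \ref{rigid}. The remaining sections prove Theorem \ref{rigid} by working $2$-adically. After some combinatorics in Section \ref{doubling}, points of order $4$ show that $C$ is congruent to $C_0$ (Section \ref{four}). Crystalline cohomology then turns the congruence into an isomorphism (Section \ref{periods}). Fermat primes need a finer analysis (Section \ref{fermat}). Playing CM liftings against liftings of curves through crystalline cohomology is an idea of Dwork and Ogus \cite{DO}.

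\section{Order 2 points and complex multiplication}\label{two}

Let $X$ be the jacobian of a hyperelliptic curve of genus $g$. Then $X[2]$ is the group of even sets of Weierstrass points modulo complements. For $n\ge5$ the permutations of the $n+1$ Weierstrass points act faithfully on $X[2]$. An $n$-cycle makes $X[2]$ a free module of rank one over $\Z[\zeta_n]/2$, generated by the difference of any two Weierstrass points.

\begin{prop}\label{twist}
Under the hypotheses of Theorem \ref{general}, put $X=J(C_f)$. There is $c\in\End(X)\otimes\Z_{(2)}$ with $1+c+\dots+c^{n-1}=0$ that acts on $X[2]$ as an $n$-cycle of $\RR_f$.
\end{prop}

\begin{proof}
The degree of $K(Y[4])/K(Y[2])$ is a power of $2$, so we may assume $K=K(Y[4])$. Enlarging $K$ again, we may assume that $\Gal(K(X[4])/K)$ has order $n$. Let $\tau\in\Gal(\bar K/K)$ lift a generator; it acts on $\RR_f$ as an $n$-cycle. By \cite[Th.~2.4]{Silverberg}, all endomorphisms of $Y$ are defined over $K$, and all homomorphisms $X\to Y$ over $K(X[4])$. No nonzero homomorphism $X\to Y$ is defined over $K$, since one not divisible by $2$ would give $X[2]$ a nonzero trivial quotient.

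A basis of $\Hom(X,Y)$ gives $\phi:X\to Y^r$ with $\tau(\phi)=u\phi$, where $u\in \mathrm{GL}_r(\Z)$ and $u^n=1$. Like every abelian subvariety of $Y^r$, the image $X'=\phi(X)$ is defined over $K$. Hence $uX'=X'$. The sum $\sum_{i<n}\tau^i(\phi)$ is defined over $K$, so $\sum_{i<n}u^i=0$ on $X'$. Thus $n-1$ divides $2\dim X'$, and $\phi:X\to X'$ is an isogeny.

Put $c=\phi^{-1}u^{-1}\phi$. On the rational Tate module $V_2X$, the element $\tau$ acts as $c\tau'$, where $\tau'$ is its action on $V_2X'$ transported by $\phi$. Now $\tau'$ commutes with $c$, and $\tau'^{\,2^j}\to1$ because $\tau$ is trivial on $X'[4]$. So $\tau^{2^{(n-1)j}}\to c$. Hence $c$ preserves $T_2X$ and acts on $X[2]$ as $\tau$.
\end{proof}

Let $W=W(\bar\F_2)$ and $K_0=W[1/2]$. Let $\sigma$ be the Frobenius automorphism and $v$ the valuation with $v(2)=1$. Fix $\bar\Q\subset\bar K_0$. An abelian variety over $K_0$ has good reduction if and only if its odd torsion is rational. All homomorphisms between such varieties are defined over $K_0$. One such variety is $J_0$, since $C_0$ has the model $y^2+y=x^n$. A curve of genus $\ge2$ whose jacobian has good reduction has a stable model over $W$ \cite[Th.~2.4]{DM}, whose special fibre is a tree of smooth curves.

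We use the main theorem of complex multiplication in the following form (\cite[Th.~18.6]{Shimura}, \cite{Milne}). Let $X/\bar\Q$ have CM by $\Q(\zeta_n)$, of type $\Phi\subset(\Z/n)^*=\Gal(\Q(\zeta_n)/\Q)$. Let $\tau\in\Gal(\bar\Q/\Q(\zeta_n))$ correspond to a finite id\`ele $s$ under the suitably normalized Artin map. Then there is a $\Q(\zeta_n)$-linear quasi-isogeny $\psi_\tau:X\to X^\tau$ such that on the rational adelic Tate module
\begin{equation}\label{CM}
\psi_\tau^{-1}\circ\tau=N_\Phi(s):=\prod_{\varphi\in\Phi}\varphi^{-1}(s).
\end{equation}

\section{Isogenous hyperelliptic jacobians: proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Identify $c$ with $\zeta_n$ and let $\Phi$ be the CM type of $X=J(C_f)$. It suffices to show that $\Phi$ is a multiple of $\{1,\dots,g\}$. Indeed, after replacing $c$ by a power there is then a $\Q(\zeta_n)$-linear isogeny $X\to J_0$. Both $2$-adic Tate modules are free of rank one over $\Z[\zeta_n]\otimes\Z_2$, so by weak approximation the isogeny can be chosen of odd degree. We may assume $n\ge5$, and that $C=C_f$ is defined over $\bar\Q$.

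Let $\mathfrak p$ be the prime of $\Q(\zeta_n)$ defined by $v$. Elements $\tau\in\Gal(\bar K_0/K_0)$ correspond to units $s$ at $\mathfrak p$, and all such units occur. Here $N_\Phi(s)$ is trivial at odd primes and preserves $T_2X$. So $\psi_\tau$ is an isomorphism that agrees with $\tau$ on odd torsion. It follows that the $\psi_\tau$ respect polarizations and form a continuous descent datum. By Torelli's theorem for hyperelliptic curves, $C$ descends to $K_0$. Its jacobian has good reduction, and $\tau$ acts on $X[2]$ as $N_\Phi(s)$.

This action comes from a permutation of the Weierstrass points that commutes with the $n$-cycle $c$. Hence $N_\Phi(s)\bmod 2$ is a power of $c$. Let $\F_{2^d}$ be the residue field of $\mathfrak p$, and let the residue $\bar s$ generate $\F_{2^d}^*$. Under the map $\Z[\zeta_n]\to\F_{2^d}$, $\zeta_n\mapsto\bar\zeta_n^{\,a}$, the image of $N_\Phi(s)$ is $\bar s^{\,k(a)}$, where
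$$k(a)=\sum_{0\le j<d,\ 2^{-j}a\in\Phi}2^j .$$
So there is an integer $m$ with $k(a)\equiv ma(2^d-1)/n \pmod{2^d-1}$ for all $a$. Suppose that $n\nmid m$. Since $a\in\Phi$ exactly when $k(a)$ is odd, we get $m\Phi=\{1,3,\dots,n-2\}=-2\{1,\dots,g\}$, as required.

Suppose that $n\mid m$. Then $2\Phi=\Phi$, so $X$ has ordinary reduction by the Shimura--Taniyama formula. We show that two Weierstrass points have the same reduction (compare \cite{DMo}). Let $\Gamma$ be a component of the stable reduction that contains at most one node. It is ordinary of genus $g'\ge1$. The hyperelliptic involution $\iota$ acts on its jacobian as $-1$, so $\Gamma/\iota$ is rational. By the Deuring--Shafarevich formula $\iota$ has $g'+1$ fixed points on $\Gamma$. One of them is not a node; let $W[[t]]$ be the completed local ring there. Modulo $2$, the series $\iota(t)-t$ is nonzero and divisible by $t^2$. Its zeros in characteristic $0$ are simple, so the residue disc contains two Weierstrass points. Their difference generates $X[2]$ under $c$ and reduces to $0$. Thus all of $X[2]$ reduces to $0$, which is impossible for ordinary reduction.
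\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii) (modulo Theorem \ref{rigid})]
We have $C_f\cong C_0$ over $\bar K$. Hence $c$, a root of unity in $\Q(\zeta_n)$, comes from an automorphism of $C_f$ of order $n$. By Proposition \ref{twist} this automorphism fixes $\infty$ and permutes $\RR_f$ cyclically. It acts on $x$ by an affine map of order $n$, so $\RR_f=\{b+u\zeta_n^i\}$ for some $b,u\in\bar K$. The coefficients of $f$ show that $b,u^n\in K$.
\end{proof}

\section{Doubling modulo $n$}\label{doubling}

From now on $n\ge11$ and $2^\mu<n<2^{\mu+1}$. The prime $n$ is {\sl Fermat} if $n=2^\mu+1$ and {\sl Mersenne} if $n=2^{\mu+1}-1$.

A {\sl pair} is $p=(a,b)$ with $a\ne b$ in $\{1,\dots,n-1\}$. Its {\sl length} is $r(p)=b-a$, and its {\sl parity} is that of $a$. It is {\sl basic} if $a\le g<b$. We double pairs modulo $n$. If $a<b$ and $p$ is not basic then $r(2p)=2r(p)$. So for $a<b$ there is a least $\ell=\ell(p)\ge0$ with $2^\ell p$ basic. It is also the largest $l$ such that $[a,b]$ contains no multiple of $n/2^l$.

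\begin{lem}\label{parity}
Let $r>0$ be odd, and consider $\ell$ on the pairs of length $r$.
\begin{itemize}
\item[(i)] It takes every value $l$ with $2^lr\le n-2$.
\item[(ii)] If $r\ge3$ and $2^lr\le g$, it takes the value $l$ on pairs of both parities.
\item[(iii)] If $r=1$ and $n$ is neither Fermat nor Mersenne, it takes the value $\mu-1$ on pairs of both parities.
\item[(iv)] If $n$ is Fermat then $\ell(a,a+1)=\mu-1-v(a)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), halve a basic pair of length $2^lr$ repeatedly. For (ii), take the intervals that contain $n/2^{l+1}$. For (iv), note that $an/2^\mu\in[a,a+1]$.

For (iii), write $n/2^\mu=1+\vartheta$. The pairs with $\ell=\mu-1$ have $a=u+\lfloor u\vartheta\rfloor$ with $u<2^\mu$ odd. The parity of $\lfloor u\vartheta\rfloor$ does not change if $\vartheta$ is replaced by $1-\vartheta$, so assume $3/2^\mu\le\vartheta<1/2$. Then $u\vartheta$ runs from $\vartheta$ to beyond $2$ in steps less than $1$, and $\lfloor u\vartheta\rfloor$ takes the values $0$ and $1$.
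\end{proof}

Call a function $\nu$ from pairs to $\Z\cup\{\infty\}$ {\sl admissible} if
$$\nu(2p)=\nu(p)+\one_{a>g}-\one_{b>g}\quad\text{for all }p=(a,b).$$

\begin{lem}\label{comb}
Let $\nu$ be admissible, with $\nu\ge k$ on basic pairs.
\begin{itemize}
\item[(i)] $\nu(a,b)\ge k$ if $a<b$, and $\nu(a,b)\ge k-1$ if $a>b$.
\item[(ii)] Let $\emptyset\ne\Sigma\subset\{1,\dots,n-2\}$. Suppose that $\nu(p)\ge k+\one_{r(p)>g}$ for all basic $p$, with equality exactly when $r(p)\in\Sigma$. Then either $n$ is Mersenne and $\Sigma=\{2^{\mu-1}\}$, or $n$ is Fermat. In the Fermat case $\Sigma=\{g\}$ or $g/2\in\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $a<b$ we have $\nu(p)=\nu(2^{\ell(p)}p)$. In general $\nu$ drops only on leaving a basic pair. An orbit without basic pairs contains a pair with $b\le g<a$, so $\nu=\infty$ on it.

(ii) Put $\Sigma_0=\Sigma\cap[1,g]$. We use two rules.

(A) {\sl If $p$ is even of odd length $r>0$, then $(n+r)/2\in\Sigma$ if and only if $2^{\ell(p)}r\in\Sigma_0$.} Indeed, $p$ is the double of a basic pair of length $(n+r)/2$.

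(B) {\sl If $R\in\Sigma_0$ is even and $z=n-2R$ lies in $[3,g-2]$, then $n-2z\in\Sigma_0$.} Indeed, take $q=(\frac{n-R-1}2,\frac{n+R-1}2)$. Then $4q=(z-2,n-z-2)$ is basic and $\nu(4q)=\nu(q)=k$.

Suppose that $(n+r)/2\in\Sigma$ with $r\ge3$ odd. Let $V$ be maximal with $2^Vr<n$, and put $z=n-2^Vr$. By (A), $\ell(2,2+r)<V$. Hence $V\ge1$ and $z<2^{V+1}$. By (A) and Lemma \ref{parity}(ii), $2^lr\in\Sigma_0$ for $l<V$. Doubling $(\frac{n-r}2,\frac{n+r}2)$ repeatedly, we find
$$\nu(z,n-z)=k-1+V.$$
If $z=1$, then $V$ more doublings give a basic pair with $\nu=k-1$. So $z\ge3$. If $V=1$, then $z=3$ and $n-6\le g$, so $n=11$ and $r=4$, which is not odd. So $V\ge2$. Then $z+5\le2^Vr$, that is, $z\le g-2$. Rule (B) with $R=2^{V-1}r$ gives $\nu(z,n-z)=k$, a contradiction.

By (A) and Lemma \ref{parity}(ii) it follows that $\Sigma\subset\{g+1\}\cup\{2^l:l<\mu\}$. If $n$ is Fermat, (A) and Lemma \ref{parity}(iv) finish the proof. Assume that it is not.

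Suppose that $g+1\in\Sigma$. By (A), $\ell(2,3)<\mu$, so $n<3\cdot2^{\mu-1}$. Lemma \ref{parity}(iii) gives $2^{\mu-1}\in\Sigma_0$. Then (B) puts the odd number $2^{\mu+1}-n>1$ in $\Sigma_0$, which is impossible. Hence $g+1\notin\Sigma$.

Let $2^l\in\Sigma$, and choose $p$ of length $1$ with $\ell(p)=l$. By (A), $p$ is odd. So $p/2$ has length $-g$ and $\nu(p/2)=k-1$. Let $q$ be the last basic pair before $p/2$ in its orbit. Then $\nu(q)=k$, and $\nu$ is constant from $2q$ to $p/2$. The length doubles at each of these steps, so $n-2r(q)\le g$. Hence $r(q)=2^{\mu-1}\in\Sigma$. By (A) and Lemma \ref{parity}(iii), $n$ is Mersenne. Then $n-2r(q)=g$, so $p=4q$ and $q=2^{\mu-1}p$. Thus $l=\mu-1$.
\end{proof}

\section{Order 4 points on hyperelliptic jacobians}\label{four}

Let $C$ be as in Theorem \ref{rigid} and $X=J(C)$. Both are defined over $\bar\Q$. Since $X$ is a quotient of $J_0$ by a group of odd order, it descends to $K_0$ with good reduction. So do its polarization and the isogeny. By Torelli's theorem $C$ descends too. The Galois group acts on $X[2]\cong J_0[2]$ through $\Gal(L/K_0)$, where $L=K_0(\pi)$ and $\pi^n=2$. So $C=C_f$ with $f$ irreducible of degree $n$ over $K_0$ and split by $L$. We choose $x$ so that the roots sum to $0$.

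\begin{lem}\label{model}
After scaling $x$ and $y$, we have $f=1+4P$ with $P\in xW[x]$ monic.
\end{lem}

\begin{proof}
A root $\alpha$ has trace $0$, so $v(\alpha)\notin\Z$. Scale $x$ so that $-1<v(\alpha)<0$. Let $\Gamma$ be a component of positive genus of the stable reduction. Its valuation has value group $\Z$, and $\bar\F_2$ is algebraically closed. So it restricts to the Gauss valuation of $K_0(x)$ in a coordinate $x'=(x-a)/2^j$ with $a\in K_0$. The residue extension is separable quadratic, since $\Gamma$ is not rational. So after scaling $y$ we have $f=S^2(1+4R)$, where $S$ is a unit and $R$ is integral for this valuation.

All roots of $f$ have the same reduction on the $x'$-line, and $n$ is odd. Hence the square $\bar f=\bar S^2$ is constant. We may therefore take $f=1+4P(x')$ with $P\in x'W[x']$, and $\Gamma$ is $y^2+y=\bar P$. As $\deg\bar P\ge3$, the Newton polygon gives $-2/3\le v(x'(\alpha))<0$. This forces $v(a)\ge0$ and $j=0$. So $\Gamma$ is unique, its genus is $g$, and $\deg\bar P=n$. Take $a=0$ and scale $x$ by a unit.
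\end{proof}

Let $\mathfrak m$ be the group of polynomials in $2W[x]$ whose coefficients in degrees $>g$ lie in $4W$.

\begin{prop}\label{congr}
The curve $C$ has an equation $y^2=1+4x^n+4\varepsilon(x)$ over $K_0$, with $\varepsilon\in xW[x]$ of degree $\le n-2$. If $n$ is not Fermat then $\varepsilon\in\mathfrak m$. If $n$ is Fermat then for some $e\in W$
$$\varepsilon\equiv e^2x+e^{2g}x^g+2ex^{g+1}\pmod{\mathfrak m}.$$
\end{prop}

\begin{proof}
{\sl Step 1: squares.} Let $\alpha$ be a root of $P+1/4$. Put $s=\pi^2$, so that $\alpha_0=-1/s$ is a root of $x^n+1/4$. The Galois modules $X[4]$ and $J_0[4]$ are isomorphic. After composing with a unit of $\Z[\zeta_n]/4$, the isomorphism matches the points of order $2$ given by $\tau\alpha$ and $\tau\alpha_0$ for all $\tau\in\Gal(L/K_0)$. It then respects the Weil pairing on $2$-torsion.

For a monic polynomial of odd degree, the Kummer class of the point $(\alpha_i,0)$ pairs with the point $(\alpha_j,0)$ to give $\alpha_i-\alpha_j$ modulo squares \cite{Schaefer}. Hence $(\alpha-\tau\alpha)/(\alpha_0-\tau\alpha_0)$ is a square in $L$ for $\tau\ne1$.

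Since $v(\alpha)=-2/n$ and $\alpha$ has trace $0$, we have $\alpha=b\alpha_0(1+\sum_{m=2}^{n-1}a_ms^m)$ with $b\in W^*$ and $v(a_ms^m)>0$. Put
$$D(\xi,\eta)=1-\sum_ma_m\sum_{0<i<m}\xi^i\eta^{m-i}.$$
Then $bD(\zeta s,s)$ is a square in $L$ for each $n$th root of unity $\zeta\ne1$. Modulo $2$ a square involves only even powers of $\pi$. Hence all $a_m$ lie in $W$.

{\sl Step 2: equations.} Let $\varphi$ act on power series by $\sigma$ on coefficients and by squaring the variables. For a unit $U$ put $\EE(U)=(\varphi(U)/U^2-1)/2\bmod2$.

Suppose that $U\in W[[t]]^*$ and that $U(\pi^2)$ is a square. Extend $\sigma$ to $L$ by $\sigma\pi=\pi$. Then $\varphi(U)(\pi)/U(\pi)^2$ is a square congruent to $1$ modulo $2$, so it equals $(1+\pi^{g+1}z)^2$ with $z$ integral. Therefore $t^{-n}\EE(U)$ has the form $z_1+z_1^2$ modulo $\bar\F_2[[t]]$. In terms of the coefficients of $\EE(U)$, this gives
$$\sum_{l\ge0}\EE(U)_{n-2^lr}^{1/2^l}=0\qquad(r\le n\text{ odd}).$$
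Take $U=bD(\zeta t,t)$. The case $r=n$ says $\sigma b\equiv b^2\pmod 4$. So $b$ is a square, and we rescale $x$ to make $b=1$.

For a pair $p=(a,a')$ with $a<a'$, let $\EE_p$ be the coefficient of $\xi^a\eta^{n-a'}$ in $\EE(D)$. The series $\EE(D)$ is divisible by $\xi\eta$. The functions $\zeta^a$ for $0<a<n$ are linearly independent on the roots $\zeta\ne1$. Hence
\begin{equation}\label{chain}
\sum_{l=0}^{\ell(p)}\EE_{2^lp}^{1/2^l}=0\quad\text{for every $p$ of odd positive length.}
\end{equation}

Write $a_m\equiv\hat c_m+2\hat e_m\pmod4$, where hats denote Teichm\"uller lifts. Let $S_0$ and $S_1$ be $1-D$ with $a_m$ replaced by $c_m$ and $e_m$, respectively. Let $T$ be the sum of the products of two terms of $S_0$, unordered and with repetition allowed. Expanding the definition gives
$$\EE(D)=(S_0+S_1^2+T)/(1+S_0^2).$$
Let $m_0\le\infty$ be least with $c_{m_0}\ne0$. For $p=(a,a')$ of length $n-m$ we get
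\begin{equation}\label{lin}
\EE_p=c_m+\one_{a,m\text{ even}}\,e_{m/2}^2\qquad(m<2m_0).
\end{equation}
For $m=2m_0$ and $a\le m_0$ there is the additional term $\lfloor a/2\rfloor c_{m_0}^2$.

{\sl Step 3: solutions.} Let $r$ be odd with $n-r<2m_0$. For $p$ of length $r$, equation \eqref{chain} reads
\begin{equation}\label{chain2}
\sum_{l\le\ell(p)}c_{n-2^lr}^{1/2^l}=\one_{p\text{ even}}\,e_{(n-r)/2}^2 .
\end{equation}
If $r\ge3$, then $e_{(n-r)/2}$ and all $c_{n-2^lr}$ vanish. For $r\le g$ this follows from Lemma \ref{parity}(i),(ii). For $r>g$ it holds because $\ell=0$ on all pairs.

Suppose that $m_0\le g$, and write $n-m_0=2^lr$ with $r$ odd. By the above, $r\le n-2m_0$; in particular $m_0$ is odd. We exhibit two pairs of length $n-2m_0$ with the same $\ell$ and with first entries $a$ and $a+2\le m_0$.
\begin{itemize}
\item If $m_0\le g-2$, take $a=m_0-2$. Here $\ell=0$.
\item If $m_0=g-1$, then $r=1$, because $r=3$ would give $3\mid n$. So $n=2^{\mu+1}-3$. Take $a=1$. Here $\ell=\mu-2$.
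\item If $m_0=g$, then $r=1$ and $n$ is Mersenne. Take $a=2$. Here $\ell=\mu$.
\end{itemize}
Subtracting the two equations \eqref{chain} gives $c_{m_0}=0$, a contradiction.

So $m_0>g$, and \eqref{chain2} holds for all odd $r$. It remains to treat $r=1$. If $n$ is neither Fermat nor Mersenne, Lemma \ref{parity}(iii) gives $e_g=0$. If $n$ is Mersenne, the pairs $(1,2)$ and $(2,3)$ give $e_g=0$, because $c_g=0$. In both cases all $c_m$ vanish. If $n$ is Fermat, Lemma \ref{parity}(iv) gives $c_{n-1}=e_g^2$ and $c_{g+1}=e_g^{2g}$, and the other $c_m$ vanish. In all cases $e_m=0$ for $m<g$.

Now $v(\sum a_ms^m)>1$. Hence $\alpha^n+\frac14\equiv n\sum(-1)^ma_m\alpha^{n-m}\pmod\pi$. The valuations of $1,\alpha,\dots,\alpha^{n-1}$ are distinct modulo $\Z$. So the minimal polynomial $x^n+\frac14+\varepsilon(x)$ of $\alpha$ satisfies the stated congruences. Finally, scale $x$ by $(1+4\varepsilon(0))^{1/n}$ to remove the constant term of $\varepsilon$.
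\end{proof}

\section{Crystalline periods}\label{periods}

Truncating $(1+4\varepsilon)^{1/2}$ in degree $g$, we write $C$ as
\begin{equation}\label{eq}
y^2=(1+\theta^-)^2+2\theta^++4x^n,\qquad \theta^-=\sum_{0<r\le g}\theta_rx^r,\quad\theta^+=\sum_{g<r<n}\theta_rx^r .
\end{equation}
By Proposition \ref{congr}, $2\mid\theta^-$ and $4\mid\theta^+$. The first three subsections use only these two conditions. Put $\theta=\theta^-+\theta^+$. Theorem \ref{rigid} follows once we have an equation with $\theta=0$.

\subsection{The period matrix}
Writing $1+\theta^-+2y$ for $y$ gives a smooth model of $C$ with the same special fibre as $C_0$. This identifies $H^1_{\rm dR}(C)$ with $H=H^1_{\rm dR}(C_0)$, compatibly with the Frobenius $\varphi$ and the cup product. Removing the point at infinity does not change $H^1$. So the identification is induced by any isomorphism of the weak completions of the two affine curves that lifts the identity \cite{Berthelot,vdP}.

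Put $Q=((1+\theta^-)^2+2\theta^+)^{1/2}$. This is an overconvergent series congruent to $1+\theta^-$ modulo $4$. One such isomorphism is $(x,y)\mapsto(xQ^{-2/n},y/Q)$.

Let $e_b$ and $\omega_b$ be the classes of $x^{b-1}dx/y$ on $C_0$ and $C$. Then $e_1,\dots,e_{n-1}$ is a basis of $H$. Differentiating $x^by$ gives $e_{qn}=0$ for $q>0$ and
$$e_{b+qn}=c_q(b)e_b,\qquad c_q(b)=\prod_{0\le j<q}\frac{-(b+jn)}{2(2b+2jn+n)} .$$
Put $u_b=2b/n-1\in\Z_2^*$, and write $[x^m]$ for the coefficient of $x^m$. Lagrange inversion gives $\omega_a=\sum_b\Omega_{ab}e_b$ for $1\le a\le g$, where
\begin{equation}\label{Omega}
\Omega_{ab}=\sum_{q\ge0}c_q(b)\,[x^{b+qn-a}]\,Q^{u_b+2q},
\end{equation}
$$Q^u=\sum_{i,j\ge0}2^j\binom{u/2}{j}\binom{u-2j}{i}(\theta^-)^i(\theta^+)^j .$$
We call $q$ the number of {\sl reductions} in a term. Split $\Omega=(\Omega',\Omega'')$ into the columns $b\le g$ and $b>g$.

A nonzero term has $2q\le i+2j$, with strict inequality if $b>a$. Its valuation is at least $i+2j-v(j!)-q$. Hence $\Omega'\equiv1\pmod2$. The Hodge subspace $\Fil\subset H$ of $C$ is the graph of $Z=\Omega'^{-1}\Omega''$. The entries of $Z$ are indexed by basic pairs, and the same estimate gives
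\begin{equation}\label{mod4}
Z_{ab}\equiv\theta_{b-a}\pmod4 .
\end{equation}

For polynomials and matrices put
$$w(\theta)=\min_r\,(v(\theta_r)-r/g),\qquad w(X)=\min_{a,b}\,(v(X_{ab})-(b-a)/g).$$
Then $w(XX')\ge w(X)+w(X')$. We write $O(k)$ for anything with $w\ge k-1$. In degree or length $r\in(0,n)$ this means valuation at least $k+\one_{r>g}$.

In \eqref{Omega} each reduction raises $w$ by at least $1$, and $j\ge2$ forces $q\ge1$. So if $w(\theta)\ge\kappa\ge1$, the terms of $\Omega$ and $Z$ of degree $d$ in $\theta$ satisfy
\begin{equation}\label{est}
w\ge\kappa\quad(d=1),\qquad w\ge2\kappa+(d-2)(\kappa-1)\quad(d\ge2).
\end{equation}
Since $w(\theta_gx^g)\ge0$, the same holds with $\theta-\theta_gx^g$ in place of $\theta$.

\subsection{Frobenius}
Let $s_2(q)$ be the sum of the binary digits of $q$. Indices are now read modulo $n$.

\begin{lem}\label{frob}
We have $\varphi(e_a)=\varphi_ae_{2a}$ with $\varphi_a\in\Z_2$ and $v(\varphi_a)=\one_{a\le g}$. If $n\equiv1\pmod 8$, then modulo $8$
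$$\varphi_a/2\equiv1+4a\quad(a\le g),\qquad\varphi_a\equiv2a-1\quad(a>g).$$
\end{lem}

\begin{proof}
The lift $x\mapsto x^2$ sends $e_a$ to $2\sum_qG_qe_{2a+qn}$, with unreduced indices, where
$$\sum G_qX^q=\Big(\frac{1+4X}{1+4X^2}\Big)^{1/2}=(1+2X-4X^2)\Big(1-\frac{64X^5(1-X)}{1+4X}\Big)^{-1/2}.$$
We have $v(c_q)\ge v(q!)-q=-s_2(q)$, so the last factor does not affect $\sum G_qc_q(2a)$ modulo $8$. What remains is $1+2c_1(2a)-4c_2(2a)\equiv1+4a$. For $a>g$ multiply by $c_1(2a-n)$.
\end{proof}

\subsection{The isogeny}
The isogeny $X\to J_0$ is \'etale over $W$. It induces an automorphism $\gamma$ of $H$ that commutes with $\varphi$ and maps $\sum_{a\le g}We_a$ onto $\sum_{a\le g}W\omega_a$. Write $\gamma(e_a)=\sum_b\gamma_{ab}e_b$, and let $(A,B)$ be the first $g$ rows of this matrix. Then
\begin{equation}\label{gamma}
A\in\mathrm{GL}_g(W),\qquad B=AZ,\qquad\gamma_{2a,2b}=\sigma(\gamma_{ab})\,\varphi_b/\varphi_a .
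\end{equation}
In particular $\nu(p)=v(\gamma_p)$ is admissible.

\subsection{Proof of Theorem \ref{rigid} when $n$ is not Fermat}
Suppose that $\theta\ne0$, and let $k$ be the largest integer with $\theta=O(k)$. By Proposition \ref{congr}, $k\ge2$ and $\theta_{n-1}=-\theta_g^2/2$. Let $\Sigma$ be the set of $r\le n-2$ with $v(\theta_r)=k+\one_{r>g}$. It is nonempty.

By Lemma \ref{comb}(i), the off-diagonal part of $A$ has $w\ge k-1$. So the $A_{aa}$ are units, and \eqref{est} gives
$$B_{ab}=A_{aa}u_b\theta_{b-a}+O(k+1).$$
By Lemma \ref{comb}(ii), $n$ is Mersenne and $\Sigma=\{r_0\}$, where $r_0=(g+1)/2$.

Let $p=(a,b)$ be $(g-1,n-1)$ or $(g-2,n-2)$. Then $2p$ is even of length $1$ and $\ell(2p)=\mu$. Hence $\nu(p)=\nu(2^{\mu+1}p)=\nu(p)-1$, so $B_{ab}=0$.

For $c>a$, the $(c,b)$ entries of $Z$ and $\Omega''$ have valuation $\ge k+1$, because $b-c\ge g-1>r_0$. For $c\le a$ they have valuation $\ge k+2$. The off-diagonal part of $A$ and the matrix $\Omega'-1$ have $w\ge k-1$. So $B=AZ$ and $\Omega''=\Omega'Z$ give $\Omega_{ab}\equiv Z_{ab}\equiv0\pmod{2^{2k+1}}$.

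On the other hand, $w(\theta)=k-r_0/g>1$ is attained only at $r_0$. By \eqref{Omega} and \eqref{est},
$$\Omega_{ab}/u_b\equiv\theta_{g+1}+(b/n-1)\,\theta_{r_0}^2\pmod{2^{2k+1}}.$$
Subtracting these congruences for the two values of $b$ gives $v(\theta_{r_0})>k$, a contradiction.\qed

\section{Fermat primes}\label{fermat}

Let $n=2^\mu+1$. Then $\mu=4$, or $\mu\ge8$ is even. Lemma \ref{comb} leaves two directions in which $\theta$ might be nonzero. We exclude the one involving $\theta_{g/2}$ by a sign modulo $4$, and the direction $\theta_g$ by a quadratic term modulo $8$.

\subsection{A normal form}
\begin{lem}
The curve $C$ has an equation \eqref{eq} with $\theta=tx^g+\theta'$, where $2\mid t$, $\theta'=O(2)$ and $\theta'_g=\theta'_{n-1}=0$.
\end{lem}

\begin{proof}
For the equation of Proposition \ref{congr}, \eqref{mod4} gives $Z_{g,g+1}\equiv2e^2\pmod 4$. The map $\varphi^{2\mu}$ is diagonal over $\Q_2$ and commutes with $\gamma$, so it preserves $\Fil$. Hence the residue of $e$ lies in $\F_{2^{2\mu}}$.

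Let $a^g\equiv e\pmod2$ and $c=e^{2g}$, so that $c^2\equiv a\pmod 2$. We have
$$(x+a)^n\equiv x^n+ax^{2g}+2a^gx^{g+1}+a^{2g}x+a^n\pmod{\mathfrak m}.$$
Translate $x$ by $a$ and rescale to remove the constant term. The new $\varepsilon$ is congruent to $ax^{2g}+cx^g$ modulo $\mathfrak m$. As a function of $a$, the quantity $\theta_{n-1}/2=\varepsilon_{n-1}-(\theta_g/2)^2$ vanishes modulo $2$ and has unit derivative. By Hensel's lemma it vanishes for some $a$ in the given residue class.
\end{proof}

Suppose that $\theta\ne0$. Let $k'\le\infty$ be the largest integer with $\theta'=O(k')$, and put
$$k=\min(v(t),k'),\qquad\lambda=\min(k',2k)\ge2 .$$

\begin{lem}\label{hankel}
There are $h_r=O(\lambda)$ with the following properties.
\begin{itemize}
\item[(i)] $Z_{ab}=u_bh_{b-a}+O(\lambda+1)$.
\item[(ii)] Modulo $O(\lambda+1)$, the difference $h_r-\theta_r$ is zero for $r\le g$, and is a multiple of $t\theta_{r-g}$ for $r>g$.
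\item[(iii)] If $w(\theta')\ge\lambda-\frac12$, the error in (i) is $O(\lambda+2)$, except possibly for even pairs of length $g-1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Z=Z_0+Z_1+\cdots$ according to degree in $\theta'$. By \eqref{est} we may ignore degrees $\ge2$. The terms without reductions give (i) and (ii). It remains to refine the choice of $h_r$ so that (iii) holds.

In a term of $(Z_0)_{ab}$, the successive reductions contribute factors $b'/2$, up to units, with $b'\equiv a-1,a-2,\dots\pmod g$. So a term with two or more reductions has degree $\ge5$ in $t$, and $w\ge5(k-1)+3\ge\lambda+1$. A term with one reduction has degree $4$ or $3$. In the first case $(a,b)=(1,n-1)$ and $g\mid b'$, so again $w\ge\lambda+1$. In the second case $b-a=g-1$, and the terms add up to
$$u_bt^3\,(3(a-1)^2-b^2)/6n^2 .$$
This has valuation $\ge3k\ge\lambda+1$, and $\ge\lambda+2$ if $a$ is odd.

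To compute $Z_1$, differentiate the family $y^2=f_s(x)$ given by $\theta=tx^g+s\theta'$ at $s=0$. By the residue formula, the cup product $\langle\partial_s\omega_i,\omega_j\rangle$ is a constant times
$$\sum_{f_0(\alpha)=0}\alpha^{i+j-2}\,\partial_sf_s(\alpha)/f_0'(\alpha)^2 .$$
It therefore depends only on $i+j$. The residue at infinity shows that $\langle e_b,e_{n-b}\rangle$ is a constant times $1/u_b$. As $\Fil$ is isotropic, we get
$$\big((Z_1)_{i,n-j}/u_{n-j}\big)_{i,j}=\Omega_0'^{-1}\,(\eta_{i+j})_{i,j}\ {}^t\Omega_0'^{-1}$$
for some $\eta_m$, where $\Omega_0'$ is $\Omega'$ at $s=0$. Modulo terms with $w\ge2$, the only entries of $\Omega'_0-1$ are $-(a-1)^2t^2/2n^2$ at $(a,a-1)$. So modulo $O(\lambda+2)$ the $(i,j)$ entry above is
$$\eta_{i+j}+\big((i-1)^2+(j-1)^2\big)\,t^2\eta_{i+j-1}/2n^2 .$$
Here $t^2\eta_{i+j-1}/2=O(\lambda+1)$, and its coefficient has the parity of $i+j$. Thus the entry depends only on $i+j$ modulo $O(\lambda+2)$.
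\end{proof}

\subsection{Types}
Write $a-1$ with $\mu$ binary digits, the leading one first. Doubling $a$ modulo $n$ moves the first digit to the end and complements it. The {\sl type} $\delta\in\{0,+,-\}^\mu$ of $p=(a,b)$ is the digit vector of $b-1$ minus that of $a-1$. Thus $r(p)=\sum\delta_i2^{\mu-i}$, and $p$ is basic exactly when $\delta_1=+$. Doubling {\sl rotates} $\delta$ to $(\delta_2,\dots,\delta_\mu,-\delta_1)$. In types, dots stand for a possibly empty run of zeros. Put
$$\Delta(p)=\sum_i\delta_i,\qquad S_m(p)=\sum_{0\le j<m}\delta_1(2^jp),\qquad\rho(p)=\max_mS_m(p).$$

Let $\varphi_{a,m}=\varphi_a\varphi_{2a}\cdots\varphi_{2^{m-1}a}$. For a square matrix $X$ of size $n-1$, define its conjugate $X^{(m)}$ by
$$X^{(m)}_{ab}=\sigma^{-m}(X_{2^ma,2^mb})\,\varphi_{a,m}/\varphi_{b,m}.$$
Then $v(X^{(m)}_p)=v(X_{2^mp})+S_m(p)$. The matrices all of whose conjugates are integral form the ring $\mathcal R=\{X:v(X_p)\ge\rho(p)\}$. Put
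$$\|X_p\|=v(X_p)-\Delta(p)/2,\qquad\|X\|=\min_p\|X_p\| .$$
This {\sl size} is invariant under conjugation, and $\|XX'\|\ge\|X\|+\|X'\|$. Since $S_{\mu+m}=\Delta-S_m$, we have
$$\rho-\Delta/2=(\max S_m-\min S_m)/2\ge\tfrac12 .$$
Equality holds only if the nonzero $\delta_i$ alternate and are odd in number.

Let $N$ be $Z$ extended by zeros. By Lemma \ref{comb}(i) with $k=1$, the off-diagonal entries of $\gamma$ are integral. So the blocks $A,B$ lie in $\mathcal R$. By Cayley--Hamilton so does $A^{-1}$, and hence $N\in\mathcal R$. Write $N=E+N'$, where $E$ consists of the entries of length $g$; these have type $(+,\dots)$. For a given $m$ put $F=E^{(m)}$, $M'=N'^{(m)}$ and $M=F+M'$.

\begin{lem}
If $p$ and $2^mp$ are distinct basic pairs, then at the entry $p$
\begin{equation}\label{link}
N'-M'=[E,F]+[N',F]+[E,M']+FN'F-EM'E+\cdots,
\end{equation}
where each omitted term is a product with at least two primed factors.
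\end{lem}

\begin{proof}
Put the index $a$ in block $1,2,3,4$ according as $(\one_{a>g},\one_{2^ma>g})$ is $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. A row vector lies in $\Fil\cap\varphi^{-m}\Fil$ if and only if
\begin{gather*}
x_3=x_1N_{13}+x_2N_{23},\qquad x_2=x_1M_{12}+x_3M_{32},\\
x_4=x_1N_{14}+x_2N_{24}=x_1M_{14}+x_3M_{34}.
\end{gather*}
As $2\mid N$ and $M$ is integral, the first line determines $x_2$ and $x_3$ from $x_1$. The intersection is the image under $\gamma$ of the span of block $1$, so every $x_1$ occurs. Hence in the block $(1,4)$
$$N+MN+NMN+\dots=M+NM+MNM+\cdots.$$
The interior factors are $N_{23}$ and $M_{32}$. They change two digits, so they are primed.
\end{proof}

Each of $E$ and $F$ changes one digit, and all units of $\Z_2$ are $1$ modulo $2$. So Lemma \ref{hankel}(i) gives
$$E\in2^{k-1}\mathcal R,\qquad[E,F]\in2^{2k-1}\mathcal R,\qquad\|[E,F]\|\ge2k .$$
We shall also use three families of odd basic pairs $(a,a+r)$:
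\begin{equation}\label{ones}
\begin{array}{c|ccc}
r&g<r<2g&g/2\le r<g&g/4\le r<g/2\\\hline
a&1&g/2+1&3g/4+1\\
\Delta&s_2(r)&s_2(r)-1&s_2(r)-2
\end{array}
\end{equation}

\subsection{Proof of Theorem \ref{rigid} when $n$ is Fermat}\

{\sl Step 1: $N'\in2^{\lambda-1}\mathcal R$.} Otherwise let $j<\lambda-1$ be maximal with $N'\in2^j\mathcal R$. Among the entries with $v(N'_p)=j+\rho(p)$, take one of least size. Modulo $2^{j+1}\mathcal R$, the right side of \eqref{link} has only entries of larger size. So the equality $v(N'_p)=j+\rho(p)$ passes to every basic pair in the orbit of $p$. One of these has $\rho=1$, which contradicts $N'=O(\lambda)$.

\smallskip
{\sl Step 2: $\|N'\|\ge\lambda$.} By Step 1, $\|N'\|\ge\lambda-\frac12$. Suppose that equality holds at $p$. Then the type of $p$ is alternating with at least three nonzero entries, $\Delta(p)=1$ and $v(N'_p)=\lambda$. The right side of \eqref{link} has size $\ge\lambda$, so we may rotate $p$. As $\mu$ is even, we can arrange that $\delta_2=0$.

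Then $g/2<r(p)<g$, and adding $r(p)$ to $a-1$ involves at least two carries. So $s_2(r(p))\ge3$. By \eqref{ones} and Lemma \ref{hankel}(i), some entry has size $\le\lambda-1$. This is a contradiction.

Now \eqref{ones} gives $h_r=O(\lambda+1)$ for $g/2<r<g$ and for $r>3g/2$. By Lemma \ref{hankel}(ii), $w(\theta')\ge\lambda-\frac12$. From here on Lemma \ref{hankel}(iii) applies, and the omitted terms in \eqref{link} have size $\ge2\lambda\ge\lambda+2$.

\smallskip
{\sl Step 3: $v(h_{g/2})\ge\lambda+1$ and $v(h_{g+1})\ge\lambda+2$.} We use \eqref{link} modulo $2^{\lambda+3}$ with $m=\mu-1$, at the pairs
$$p_1=(1,g+2),\qquad p_2=(g/2+1,3g/2+2).$$
Their type $(+,\dots,+)$ rotates to $(+,-,\dots)$. The last row of the following table is the odd part of $\varphi_{a,m}$ modulo $8$, computed from Lemma \ref{frob}.
$$\begin{array}{c|cccc|cccc}
a&1&2&g+1&g+2&\frac g2+1&\frac g2+2&\frac{3g}2+1&\frac{3g}2+2\\[2pt]
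2^ma&g&2g&\frac g2&\frac{3g}2&\frac{3g}4&\frac{7g}4&\frac g4&\frac{5g}4\\[2pt]
&5&1&5&7&3&3&5&3
\end{array}$$
Also $u_b\equiv2b-1\pmod8$. At both pairs we find $N'_p\equiv3h_{g+1}$ and $[E,F]_p\equiv4h_g\sigma^{-m}(h_g)$.

The terms $[N',F]$ and $[E,M']$ vanish at pairs that change only two digits. The two cubic terms have valuation $\ge\lambda+2$. By Lemma \ref{hankel}(i) they agree at $p_1$ and $p_2$ modulo $2^{\lambda+3}$. Finally, $M'_p$ is $2\sigma^{-m}(h_{g/2})$ times a unit of $\Z_2$, which is $1$ modulo $4$ at $p_1$ and $3$ modulo $4$ at $p_2$. Subtracting the two congruences gives the first claim. Either congruence then gives the second.

\smallskip
{\sl Step 4: $\lambda=2k$ and $v(h_g)=k$.} Suppose that $\lambda<2k$. Then $k\ge2$ and $\lambda=k'$, and the right side of \eqref{link} lies in $2^\lambda\mathcal R$. So in each orbit the equality $v(N'_p)=\lambda-1+\rho(p)$ holds for all basic pairs or for none. Put $\nu=\lambda-1+\rho$ on the orbits with basic pairs where it holds, and $\nu=\infty$ elsewhere.

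This function is admissible, and $\rho(p)\ge1+\one_{r(p)>g}$ for basic $p$. So Lemma \ref{comb}(ii) applies, with $\lambda$ for $k$ and
$$\Sigma=\{r\ne g:\ v(h_r)=\lambda+\one_{r>g}\}.$$
This set is nonempty by Lemma \ref{hankel}(ii). We get $g/2\in\Sigma$, contrary to Step 3. Hence $\lambda=2k\le k'$, and $v(h_g)=v(t)=k$.

\smallskip
{\sl Step 5: we have $v(h_{g/4})\ge\lambda+1$, and}
\begin{equation}\label{small}
v(h_r)\ge\lambda+2\quad\text{for}\quad r=g\pm2,\ \ g/2\pm1,\ \ 3g/4 .
\end{equation}

Let the type of $p$ have three or four nonzero entries. Then $[E,F]_p=0$. The two entries of $N'$ that occur in $[N',F]_p$ have the same type. By Lemma \ref{hankel} they agree up to size $\lambda+1$. So $[N',F]_p$ has size $\ge\lambda+\frac32$, and likewise $[E,M']_p$. The cubic terms have size $\ge\lambda+1$. Hence for such types the bound $\|N'_p\|\ge\lambda+1$ passes to all basic rotations.

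In each row below, this bound is known for the left type and is transferred to the right one.
$$\begin{array}{ll|ll}
\text{type}&\text{length}&\text{rotation}&\text{conclusion}\\\hline
(+,\dots,+,-)&g+1&(+,-,-,\dots)&v(h_{g/4})\ge\lambda+1\\
(+,+,-,\dots,+)&5g/4+1&(+,-,-,+,\dots)&v(h_{3g/8})\ge\lambda+1\\
(+,-,0,-,\dots)&3g/8&(+,\dots,+,-,0)&v(h_{g+2})\ge\lambda+2\\
(+,\dots,-,+)&g-1&(+,-,+,\dots)&v(h_{3g/4})\ge\lambda+2\\
(+,\dots,-,+)&g-1&(+,-,\dots,+)&v(h_{g/2+1})\ge\lambda+2
\end{array}$$
The first row uses Step 3. The second uses $v(h_{5g/4+1})\ge\lambda+2$, which follows from Step 2 and \eqref{ones}. The third uses the second. The last two need $v(h_{g-1})\ge\lambda+2$.

For $\mu\ge8$, Step 2 and \eqref{ones} give $v(h_r)\ge\lambda+2$ for $r=g-1$, $g-2$ and $g/2-1$. This completes \eqref{small}.

Let $\mu=4$. We know that $v(h_5)\ge\lambda+1$. The type $(+,-,+,-)$ of length $5$ rotates to $(+,-,+,+)$, so $v(h_7)\ge\lambda+2$. The table now gives \eqref{small} except for $r=3$. For this, take $p$ of type $(+,-,-,+)$ and $m=6$. Then $M'_p$ comes from the type $(+,-,+,-)$ and has size $\ge\lambda+2$. The cubic terms involve the types $(+,-,+,+)$ and $(+,-,-,-)$, whose entries have size $\ge\lambda+1$. So $\|N'_p\|\ge\lambda+\frac32$, that is, $v(h_3)\ge\lambda+2$.

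\smallskip
{\sl Step 6: two computations of $h_{5g/4}$.} First take $m=2$ and $p=(1,5g/4+1)$, of type $(+,0,+,\dots)$. The terms $M'$, $FN'F$ and $EM'E$ involve the lengths $g-2$, $3g/4$ and $g+2$. By \eqref{small} they vanish at $p$ modulo $2^{\lambda+3}$.

For $a=1,\ g/4+1,\ g+1,\ 5g/4+1$ we have $4a=4,\ g+4,\ 2,\ g+2$. The odd parts of $\varphi_{a,2}$ are $5,\ 5,\ 5,\ 5(1+g/2)$ modulo $8$. Hence
$$N'_p\equiv[E,F]_p\equiv(3-7)(1+g/2)\,h_g\,\sigma^{-2}(h_g)\pmod{2^{\lambda+3}}.$$
By Step 4, $v(h_{5g/4})=\lambda+2$.

Now take $m=1$ and $p$ of type $(+,+,-,\dots)$. It also has length $5g/4$, so $\|N'_p\|=\lambda+\frac32$. We claim that every other term of \eqref{link} has size $\ge\lambda+2$ at $p$.
\begin{itemize}
\item The term $[E,F]_p$ is zero.
\item The terms $M'$, $[N',F]$, $FN'F$ and $EM'E$ involve entries of $N'$ of types $(+,-,\dots,-)$, $(+,0,-,\dots)$, $(+,-,-,\dots)$ and $(+,-,\dots,+)$. Their lengths are $g/2-1$, $3g/4$, $g/4$ and $g/2+1$, so Step 5 gives the claim.
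\item The term $[E,M']$ involves two entries of type $(+,-,\dots)$. By Step 3 and Lemma \ref{hankel}(iii), they are divisible by $2^{\lambda+1}$ and congruent modulo $2^{\lambda+2}$.
\end{itemize}
This contradiction shows that $\theta=0$, so $C\cong C_0$.\qed

\end{document}
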